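\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Eb}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\title{Ising Dipoles in a Random Field:\\ the Logarithmic Gap in the Density of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard model of the two-level systems in a glass consists of Ising spins in independent random fields, coupled by an interaction which takes both signs and decays like $r^{-d}$. A stability argument of Efros--Shklovskii type predicts a \emph{dipole gap}: the density of spins that can be flipped at cost $\eps$ should be reduced to $1/(\kappa\log(1/\eps))$, where $\kappa$ depends on the interaction but not on the fields. We prove this as an upper bound, with the predicted constant for random couplings and for uniaxial dipoles. The bound holds at every strength of disorder, for ground states and for Gibbs measures, with the logarithm cut off at the temperature and at the inverse volume. A bound of the same order holds for arbitrarily oriented dipoles and for RKKY couplings. We do not prove a matching lower bound, but we show that no disorder-independent power of $\eps$ can replace the logarithm.
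\end{abstract}

{\bf Key words.} Density of states, dipole gap, ground state, long-range interaction, pseudogap, random field Ising model, two-level systems.

{\bf AMS subject classifications.} 82B44, 82D30, 60K35.

\section{Introduction and Motivation}

\subsection{Soft spins and long-range interactions}

Take a minimizer of a random energy function on $\{-1,1\}^\Lambda$, and ask what it costs to change one coordinate. The distribution of this cost is described by the \emph{density of states} $g(\eps)$, and spins of small cost are called \emph{soft}. For summable interactions and smooth disorder one expects $g(0+)>0$. Efros and Shklovskii \cite{ES,Ef} observed that long-range interactions should change this, because two soft spins which would gain energy by flipping together cannot both occur in a minimizer. For frustrated interactions decaying like $r^{-p}$ with $p<d$, their argument predicts $g(\eps)=O(\eps^{d/p-1})$; see the survey \cite{MW}.

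The marginal case $p=d$ contains the electric, magnetic and elastic dipole interactions in three dimensions, and the RKKY interaction in metals. Here the predicted suppression is logarithmic, and is known as the dipole gap. The evidence for it has been of three kinds.

(i) \emph{Self-consistent calculations.} Baranovskii, Shklovskii and Efros \cite{BSE} found a logarithmic depletion of electron-hole dipoles in the Coulomb glass (see also \cite{ESS}). Burin \cite{Bu} developed the theory for two-level systems in amorphous solids. For a single species of two-level systems, the prediction is $g(\eps)\asymp 1/\log(1/\eps)$.

(ii) \emph{Simulations.} Monte Carlo data for random $r^{-3}$ couplings are well fitted by this form \cite{CGBS}.

(iii) \emph{Experiments.} The dipole gap is the usual explanation of the dielectric response of cold glasses to a sudden change of electric field \cite{SRTO,Bu}.

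We know of no earlier proof, for these interactions, even of the statement that $g$ vanishes at zero. In this paper we prove the predicted upper bound.

\paragraph{Related work}
Several of our tools are familiar. Varying one weight with the others fixed, and locating the value at which the optimum changes, is the idea behind the isolation lemma \cite{MVV} and the ``flexibility'' of Newman and Stein \cite{NS}. Comparing the four states of two coordinates, with all other coordinates optimized out, is a device from the cavity method; it is used for a one-dimensional optimization problem in \cite[section 2.2]{ABL}. Our search for scales at which a set looks uniform is an $L^2$ pigeonhole argument in the manner of Bourgain \cite{Bo}. The main new step is an inequality (Proposition \ref{P-main}) which replaces the independence assumption of the physics literature.

\subsection{A heuristic analysis}
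\label{sec-heur}

Write $a_x$ for the cost of flipping spin $x$, and $a_x+a_y-b_{xy}$ for the cost of flipping both $x$ and $y$. Suppose that $\sum_y b_{xy}\ind(b_{xy}>\eps)\sim\kappa\log(1/\eps)$. A spin of cost $\eps$ can be present in the ground state only if no $y$ has $a_y<b_{xy}-\eps$. Pretend that this is the only constraint, and that the $a_y$ are independent of each other and of the $b_{xy}$. If $g_0$ is the density of states without interactions, we get
\[
g(\eps)\approx g_0\exp\Big(-\kappa\int_\eps^1 g(u)\,\frac{du}{u}\Big),
\]
whose solution is
\begin{equation}
\label{pred}
g(\eps)\approx\frac{g_0}{1+\kappa g_0\log(1/\eps)}\sim\frac{1}{\kappa\log(1/\eps)} .
\end{equation}

Two things are missing. First, even if $g(0+)>0$, the number of forbidden pairs expected on one length scale is small compared with the number of soft spins. So no packing argument applies, and small probabilities must be accumulated over many scales, in a system whose correlations we do not know. Second, the location and signs of the soft spins are chosen by the ground state, and might be arranged so that most $b_{xy}$ between them are negative.

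\subsection{Main model and results}

Let $\Lambda\subset[0,N]^d$ be a set whose points are at mutual distance at least $1$. For $\sigma\in\{-1,1\}^\Lambda$ let
\begin{equation}
\label{H}
H(\sigma)=-\frac12\sum_x\varphi_x\sigma_x-\frac14\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y .
\end{equation}
The numerical factors are those for spins $\pm\frac12$. We assume that the fields $\varphi_x$ are independent of each other and of the couplings, with densities $\rho_x$ satisfying
\begin{equation}
\label{rho}
\rho_x\le B,\qquad |\rho_x(h)-\rho_x(h')|\le B|h-h'|^\alpha
\end{equation}
for fixed $B<\infty$ and $0<\alpha\le1$. Gaussian fields of any fixed variance and arbitrary means are allowed.

Given the fields and couplings, $\sigma$ is drawn from the Gibbs measure $\mu(\sigma)\propto e^{-\beta H(\sigma)}$ at temperature $T=1/\beta$. When $T=0$ it is the a.s.\ unique minimizer of $H$. The symbols $\Pb$ and $\Eb$ refer to all of this randomness. Put
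\[
V_x=\frac12\sum_{y\ne x}J_{xy}\sigma_y,\qquad a_x=\sigma_x(\varphi_x+V_x),\qquad b_{xy}=J_{xy}\sigma_x\sigma_y .
\]
Then flipping $x$ costs $a_x$, and flipping $x$ and $y$ costs $a_x+a_y-b_{xy}$. The density of states $g$ is the density of the measure
\[
\nu(I)=N^{-d}\sum_{x\in\Lambda}\Pb(|a_x|\in I).
\]

Our main class of couplings is
\begin{equation}
\label{J}
J_{xy}=\frac{u_{xy}}{|x-y|^d}\; j\Big(\frac{x-y}{|x-y|},m_x,m_y\Big).
\end{equation}
Here the $u_{xy}=u_{yx}$ are i.i.d.\ copies of an integrable random variable $u$, which may be constant. The \emph{marks} $m_x$ are arbitrary non-random points of a compact metric space $\Mcal$. The function $j$ on $\Sph\times\Mcal^2$ is continuous, with $j(\theta,m,m')=j(-\theta,m',m)$. With $d\theta$ denoting unnormalized surface measure, define
\begin{equation}
\label{kappa}
\kappa=\frac1d\min_{m,m'\in\Mcal}\ \min_{\pm}\int_{\Sph}\Eb\big(\pm u\,j(\theta,m,m')\big)^+\,d\theta .
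\end{equation}
Three examples in $d=3$ are the following.
\begin{itemize}
\item \emph{Random couplings.} If $j=1$ and $u$ is symmetric, then $\kappa=\frac{2\pi}{3}\Eb|u|$.
\item \emph{Uniaxial dipoles.} If $u=1$ and $j=3\theta_3^2-1$, then $\kappa=8\pi/(9\sqrt3)$.
\item \emph{Dipoles with arbitrary axes.} If $u=1$, $\Mcal=\mathbb S^2$ and $j=3(m\cdot\theta)(m'\cdot\theta)-m\cdot m'$, then $\kappa>0$, because each $j(\cdot,m,m')$ is non-zero and has mean zero.
\end{itemize}
In the first two examples $\kappa$ is exactly the constant in (\ref{pred}).

We regard $d,B,\alpha,\Mcal,j$ and the law of $u$ as fixed. A \emph{system} is a choice of $N$, $\Lambda$, marks, field densities and temperature. For $0<\delta\le1$, call it a \emph{$\delta$-system} if $T\le\delta$ and $N^{-d}\le\delta$. Define
\[
G(\delta)=\sup\frac{\nu(I)}{|I|},
\]
where the supremum is over all $\delta$-systems and all non-empty open intervals $I\subset(0,\delta)$.

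\begin{Theorem}
\label{th1}
For couplings (\ref{J}) with $\kappa>0$,
\[
\limsup_{\delta\downarrow0}\ G(\delta)\log(1/\delta)\le\frac1\kappa .
\]
\end{Theorem}
In other words, uniformly over systems and for almost every $\eps$,
\[
g(\eps)\le\frac{1+o(1)}{\kappa\,\log\big(1/\max(\eps,T,N^{-d})\big)}\qquad\mbox{as }\max(\eps,T,N^{-d})\to0 .
\]
By uniformity, the positions and marks may also be random, provided they are independent of the $\varphi_x$ and $u_{xy}$. The next result covers oscillating couplings of RKKY type.

\begin{Theorem}
\label{th2}
Let $d\ge2$, fix $k>0$, and replace (\ref{J}) by $J_{xy}=\cos(k|x-y|)/|x-y|^d$. Then $\limsup_{\delta\downarrow0}G(\delta)\log(1/\delta)\le C_d$, where $C_d<\infty$ depends only on $d$.
\end{Theorem}

In the other direction we have only the following, which shows that the gap has no universal positive exponent.

\begin{Proposition}
\label{P-lower}
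Consider uniaxial dipoles on $\{1,\ldots,N\}^3$ at $T=0$, with $\rho_x(h)=e^{-|h|/W}/(2W)$ and $W\ge1$. There are absolute constants $c,C>0$ such that, for all $N$ and $0<\eps\le1$,
\[
\nu([0,\eps])\ge cW^{-1}\eps^{1+C/W}.
\]
\end{Proposition}

The proof of the theorems works with two small energies $\gamma\ll\omega$, and runs as follows.
\begin{itemize}
\item Call a site \emph{rigid} if, after it is flipped, the other spins can gain at most $\gamma$ by rearranging. The density of states near zero is essentially the density $q$ of rigid sites (Lemma \ref{L-rigid}).
\item Take two rigid sites with $a_x,a_y\le\omega$ and $b_{xy}\gg\gamma$. We can raise $a_x$ and then lower $a_y$ below $b_{xy}$ without changing the ground state. Now $x$ is not rigid, and $y$ is the \emph{only} spin which its flip destabilizes. So different $y$ give disjoint events, and their probabilities add over all scales (Proposition \ref{P-main}).
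\item On all but a few scales, the soft rigid sites form at least as many destabilizing pairs as independent sites would (section \ref{sec-count}).
\item Together these give, roughly, $g(\gamma)+\kappa\log(\omega/\gamma)\,g(\gamma)^2\le g(\omega)$. We solve this inequality in section \ref{sec-proof}.
\end{itemize}
Proposition \ref{P-lower} is proved in section \ref{sec-lower}.

\section{Analysis of soft spins}
\label{sec-soft}

In a fixed finite system, $\mu$ converges a.s.\ to the point mass at the ground state as $T\downarrow0$, and so $\nu(I)$ converges for every $I$. Hence $G$ is unchanged if we restrict to $T>0$, which we do until section \ref{sec-lower}. Constants $c,C$ and the symbols $O(\cdot),o(\cdot)$ may depend on fixed parameters, but never on $\delta$ or on the system.

The only property of the couplings needed in this section, apart from independence of the fields, is
\begin{equation}
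\label{Jsum}
\sum_{y:\,0<|x-y|\le r}\Eb|J_{xy}|\le C\log r,\qquad r\ge2 .
\end{equation}

\subsection{A change of variables}

For $X\subset\Lambda$ write $\mu(\sigma_X)$ for the marginal of $\mu$ on $X$, and let $\Dcal_X=(J,\sigma,(\varphi_z)_{z\notin X})$. Every $V_x$ and $b_{xy}$, and every $a_z$ with $z\notin X$, is a function of $\Dcal_X$. So is the conditional probability $\mu(\sigma_{\Lambda\setminus X}\mid\sigma_X)$, since it does not involve the fields in $X$.

Let $\pi_X$ be the measure under which $(J,(\varphi_z)_{z\notin X})$ has its usual law and each $\sigma$ has weight $\mu(\sigma_{\Lambda\setminus X}\mid\sigma_X)$. Its total mass is $2^{|X|}$. Substituting $\varphi_x=\sigma_xa_x-V_x$ for $x\in X$, we find that the joint law of $\Dcal_X$ and $(a_x)_{x\in X}$ is
\begin{equation}
\label{cov}
\mu(\sigma_X)\prod_{x\in X}\rho_x(\sigma_xa_x-V_x)\,da_x\ d\pi_X .
\end{equation}
In particular,
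\begin{equation}
\label{dens}
\mbox{given the couplings, $(a_x)_{x\in X}$ has a density bounded by $(2B)^{|X|}$.}
\end{equation}
Since $|\Lambda|\le CN^d$, it follows that $G\le C$.

If $\sigma^X$ denotes $\sigma$ with the spins in $X$ flipped, then $\mu(\sigma)=\mu(\sigma^X)e^{\beta(H(\sigma^X)-H(\sigma))}$. Summing over $\sigma$ gives
\begin{equation}
\label{stab}
\Pb\big(H(\sigma^X)-H(\sigma)\le-h\big)\le e^{-\beta h},\qquad h>0 .
\end{equation}

\subsection{Approximate monotonicity}

\begin{Lemma}
\label{L-mono}
Let $I,I'\subset[0,\gamma]$ be intervals of positive length with $\sup I\le\inf I'$. Then
\[
\frac{\Pb(|a_x|\in I)}{|I|}\le\frac{\Pb(|a_x|\in I')}{|I'|}+4B\gamma^\alpha .
\]
\end{Lemma}
{\bf Proof.}
Condition on the couplings and on all fields except $\varphi_x$. Let $\tau$ be a configuration on $\Lambda\setminus\{x\}$, and put $\mu_\pm(\tau)=\mu(\tau\mid\sigma_x=\pm1)$, which does not depend on $\varphi_x$. Write $h=\varphi_x+V_x(\tau)$ and $\ell(h)=(1+e^{-\beta h})^{-1}$. Then $\mu(\tau)\ell(\pm h)=\mu(\sigma_x=\pm1)\mu_\pm(\tau)$. Dividing by $\mu_\pm(\tau)$ and adding, we get
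\[
\mu(\tau)=M_\tau(h):=\Big(\frac{\ell(h)}{\mu_+(\tau)}+\frac{1-\ell(h)}{\mu_-(\tau)}\Big)^{-1}.
\]
The right side is a convex function of $\ell(h)\in[0,1]$, and $\ell(-h)=1-\ell(h)$. Hence $M_\tau(\eps)+M_\tau(-\eps)$ is non-decreasing in $\eps\ge0$, with limit $\mu_+(\tau)+\mu_-(\tau)$. Its sum over $\tau$ is therefore at most $2$.

Since $|a_x|=|h|$, the density of $|a_x|$ at $\eps$ is $\sum_\tau\sum_\pm\rho_x(\pm\eps-V_x(\tau))M_\tau(\pm\eps)$. By (\ref{rho}) this differs by at most $2B\eps^\alpha$ from the non-decreasing function $\sum_\tau\rho_x(-V_x(\tau))(M_\tau(\eps)+M_\tau(-\eps))$. \qed

\subsection{Rigid sites}

Fix $t\in(0,1)$. From now until the end of section \ref{sec-proof} we consider a $\delta$-system with $\delta$ sufficiently small, and put
\begin{equation}
\label{par}
L=\log(1/\delta),\qquad\gamma=\delta L^2,\qquad\omega=\delta^t/3,\qquad\zeta=\omega^\alpha+\gamma/\omega .
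\end{equation}
Note that $\beta\gamma\ge L^2$, and that $\zeta$ is smaller than any fixed power of $1/L$. Call distinct sites $x,y$ \emph{neighbors} if $|x-y|\le1/\delta$. Each site has at most $C\delta^{-d}$ neighbors.

Define
\[
c_x=T\log\frac{\mu(\sigma_x)}{\mu(-\sigma_x)},\qquad R_x=a_x-c_x,\qquad
U_x=\{\mbox{neighbors $z$ of $x$}:\ a_z<b_{xz}-\gamma\}.
\]
In the zero temperature limit, $c_x$ is the cost of flipping $x$ when the other spins may respond, and $R_x$ is the energy gained by their response. The set $U_x$ lists the neighbors that the flip would make unstable by more than $\gamma$.

Both $a_x$ and $c_x$ equal $\sigma_x\varphi_x$ plus a function of $\Dcal_{\{x\}}$. So $R_x$, like $U_x$, is a function of $\Dcal_{\{x\}}$. Call $x$ \emph{rigid} if $R_x\le\gamma$ and $U_x=\emptyset$. Then
\begin{equation}
\label{rig}
\mu(-\sigma_x)\le e^{-\beta c_x}\le e^{\beta(\gamma-a_x)}\qquad\mbox{if $x$ is rigid.}
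\end{equation}
The central objects of the proof are the random set and the number
\[
S=\{x:\ x\mbox{ is rigid},\ 2\gamma\le a_x\le\omega\},\qquad q=\frac{\Eb|S|}{\omega N^d}.
\]

\begin{Lemma}
\label{L-rigid}
(a) For every non-empty open interval $I\subset(0,\delta)$, we have $\nu(I)/|I|\le q+C\zeta$.\\
(b) $N^{-d}\sum_x\Pb(x\mbox{ is rigid},\ 2\omega<a_x<3\omega)\ge\omega(q-C\zeta)$.
\end{Lemma}
{\bf Proof.}
Let $p_x=\int\rho_x(-V_x)\ind(x\mbox{ is rigid})\,d\pi_{\{x\}}$, so that $p_x\le2B$. By (\ref{cov}) and (\ref{rho}), for any interval $I'\subset[0,3\omega]$,
\begin{equation}
\label{up}
\Pb(x\mbox{ is rigid},\ a_x\in I')\le|I'|(p_x+C\zeta).
\end{equation}
If $I'\subset[2\gamma,3\omega]$, then (\ref{rig}) gives $\mu(\sigma_x)\ge1-e^{-L^2}$ on this event, so the probability is also at least $|I'|(p_x-C\zeta)$. Taking $I'=[2\gamma,\omega]$ shows
\begin{equation}
\label{qp}
q=N^{-d}\sum_xp_x+O(\zeta),
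\end{equation}
and taking $I'=(2\omega,3\omega)$ then gives (b).

For (a), suppose that $a_x\le\gamma/2$ and $x$ is not rigid. Then either $c_x<-\gamma/2$, or $a_x+a_z-b_{xz}<-\gamma/2$ for some neighbor $z$. The first event has probability at most $e^{-\beta\gamma/2}$ by the definition of $c_x$. The second has probability at most $C\delta^{-d}e^{-\beta\gamma/2}$ by (\ref{stab}). Also $\Pb(a_x\le-\gamma/4)\le e^{-\beta\gamma/4}$. All three bounds are $O(\gamma\zeta)$, so (\ref{up}) gives
\[
\Pb(\gamma/4\le|a_x|\le\gamma/2)\le(\gamma/4)(p_x+C\zeta).
\]
Apply Lemma \ref{L-mono} with $I'=[\gamma/4,\gamma/2]$, sum over $x$, and use (\ref{qp}). \qed

\subsection{The two-site inequality}

Put $\psi(b)=(\min(b,\omega)-4\gamma)^+$ and
\begin{equation}
\label{Psi}
\Psi=\frac1{\omega^2N^d}\ \Eb\sum_{\substack{x,y\in S\\ \text{neighbors}}}\psi(b_{xy}).
\end{equation}
Sums over $x,y$ are over ordered pairs.

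\begin{Proposition}
\label{P-main}
$q+\Psi\le G(\delta^t)+C\zeta L$.
\end{Proposition}
{\bf Proof.}
Fix neighbors $x,y$ and write $\mu(\cdot,\cdot)$ for the marginal at these two sites. Define $r_1,r_2,r_3$ by
\begin{equation}
\label{ratios}
\begin{aligned}
\mu(-\sigma_x,\sigma_y)&=e^{\beta(r_1-a_x)}\,\mu(\sigma_x,\sigma_y),\\
\mu(\sigma_x,-\sigma_y)&=e^{\beta(r_2-a_y)}\,\mu(\sigma_x,\sigma_y),\\
\mu(-\sigma_x,-\sigma_y)&=e^{\beta(r_3-a_x-a_y)}\,\mu(\sigma_x,\sigma_y).
\end{aligned}
\end{equation}
As with $R_x$, the dependence on $\varphi_x$ and $\varphi_y$ cancels from $r_1,r_2,r_3$. So the event
\[
\Gcal=\{r_1\le2\gamma,\ r_2\le2\gamma,\ r_3\le\omega+2\gamma,\ U_x\subset\{y\}\}
\]
is determined by $\Dcal_{\{x,y\}}$. Put
\[
A_{xy}=\int\psi(b_{xy})\,\ind_{\Gcal}\ \rho_x(-V_x)\rho_y(-V_y)\,d\pi_{\{x,y\}} .
\]
We compare two different events with $A_{xy}$.

First, $\{x,y\in S\}\subset\Gcal$. Indeed, if $x,y\in S$ then (\ref{rig}) gives $\mu(\sigma_x,\sigma_y)\ge1-2e^{-L^2}\ge e^{-\beta\gamma}$. The left sides of the first and third lines of (\ref{ratios}) are at most $\mu(-\sigma_x)\le e^{\beta(\gamma-a_x)}$. Hence $r_1\le2\gamma$ and $r_3\le a_y+2\gamma\le\omega+2\gamma$. Symmetrically $r_2\le2\gamma$, and $U_x=\emptyset$ by rigidity. On the same event $(a_x,a_y)\in[0,\omega]^2$. So (\ref{cov}), (\ref{rho}) and $\psi(b_{xy})\le|J_{xy}|$ give
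\begin{equation}
\label{first}
\Eb\big[\psi(b_{xy})\ind(x,y\in S)\big]\le\omega^2\big(A_{xy}+C\zeta\,\Eb|J_{xy}|\big).
\end{equation}

Second, suppose that $\Gcal$ holds and that $(a_x,a_y)$ lies in the rectangle
\[
2\omega<a_x<3\omega,\qquad3\gamma<a_y<\min(b_{xy},\omega)-\gamma ,
\]
whose area is $\omega\psi(b_{xy})$. Then each of the three exponentials in (\ref{ratios}) is at most $e^{-\beta\gamma}$, so $\mu(\sigma_x,\sigma_y)\ge1-3e^{-L^2}$. Moreover $y\in U_x$, and therefore $U_x=\{y\}$. Integrating (\ref{cov}) over this region gives
\begin{equation}
\label{second}
\Pb\big(2\omega<a_x<3\omega,\ U_x=\{y\}\big)\ge\omega\big(A_{xy}-C\zeta\,\Eb|J_{xy}|\big).
\end{equation}

For fixed $x$, the events $\{U_x=\{y\}\}$ are disjoint from each other and from $\{x\mbox{ is rigid}\}$. Combining (\ref{first}) and (\ref{second}), summing over the neighbors $y$ and using (\ref{Jsum}), we obtain
\[
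\omega^{-2}\sum_y\Eb\big[\psi(b_{xy})\ind(x,y\in S)\big]\le\omega^{-1}\Pb(2\omega<a_x<3\omega,\ x\mbox{ is not rigid})+C\zeta L .
\]
Sum over $x$ and apply Lemma \ref{L-rigid}(b). This gives $\Psi+q\le\omega^{-1}\nu((2\omega,3\omega))+C\zeta L$. Finally, $3\omega=\delta^t$ and every $\delta$-system is a $\delta^t$-system. \qed

\section{Counting destabilizing pairs}
\label{sec-count}

In this section we bound $\Psi$ from below, assuming that
\begin{equation}
\label{qlow}
q\ge L^{-2}.
\end{equation}
The set $S$ and its spins may depend on the couplings in an arbitrary way. Apart from the value of $\Eb|S|$, we use only the bounds $\Pb(x\in S)\le C\omega$ and $\Pb(x,y\in S)\le C\omega^2$ for $x\neq y$, which follow from (\ref{dens}). They imply that every cube $D$ of side $r\ge\omega^{-1/d}$ satisfies
\begin{equation}
\label{mom}
\Eb|S\cap D|^2\le C\omega^2r^{2d}.
\end{equation}

We use the length scales $2^s$ with $s$ in
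\[
\Ical=\{s\in\Z:\ L^{10}/\omega\le2^{sd}\le1/(L\gamma)\},\qquad|\Ical|=\frac{(1-t+o(1))L}{d\log2}.
\]
Call $(x,y)$ an \emph{$s$-pair} if $2^s\le|x-y|<2^{s+1}$. For $s\in\Ical$ we have $2^{sd}\le L^{-3}/\delta\le L^{-3}N^d$. So $2^s=o(N)$, and the sites of an $s$-pair are neighbors.

\subsection{Most scales are regular}

A set can avoid a given cone of directions at one scale, for instance by lying in thin layers. The next lemma says that $S$ cannot do this at many scales.

\begin{Lemma}
\label{L-scale}
Fix $n\ge1$ and $0<\eta<a$. For $1\le i,i'\le n$, fix a bounded Riemann integrable function $K_{ii'}\ge0$ on $\R^d$ which vanishes outside $\{1\le|z|<2\}$ and has $\int K_{ii'}\ge a$. Give each $x\in S$ a type $i(x)\in\{1,\ldots,n\}$, in any random way. Under (\ref{qlow}), for all but $O(\log L)$ values of $s\in\Ical$,
\begin{equation}
\label{scale}
\Eb\sum_{x,y\in S}2^{-sd}K_{i(x)i(y)}\big(2^{-s}(x-y)\big)\ge(a-\eta)\,q^2\omega^2N^d .
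\end{equation}
\end{Lemma}
{\bf Proof.}
For an integer $M\ge3$, let $\underline K_{ii'}(z)$ be the infimum of $K_{ii'}(z+w)$ over $|w|_\infty<2^{1-M}$. By Riemann integrability we can fix $M$ so that
\begin{equation}
\label{M}
(1-2^{2-M})^d\int\underline K_{ii'}\ge a-\eta/3\qquad\mbox{for all }i,i' .
\end{equation}

Let $f^s_i(z)$ be $2^{-sd}$ times the number of type $i$ points of $S$ in the half-open dyadic cube of side $2^s$ containing $z$. Regard $f^s=(f^s_i)$ as an element of $L^2(\R^d;\R^n)$, and put
\[
Q_s=\Eb\|f^s\|^2,\qquad P_s=\Eb\Big\|\sum_if_i^s\Big\|^2 .
\]
Then $Q_s\le P_s\le nQ_s$. For $s'>s$, the function $f^{s'}$ is the orthogonal projection of $f^s$ onto the functions constant on dyadic cubes of side $2^{s'}$. Hence
\begin{equation}
\label{orth}
\Eb\|f^s-f^{s'}\|^2=Q_s-Q_{s'} .
\end{equation}
The function $\sum_if^s_i$ has integral $|S|$ and is supported in $[0,N+2^s)^d$. So the Cauchy--Schwarz inequality and (\ref{mom}) give, for $s$ within distance $M$ of $\Ical$,
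\begin{equation}
\label{PQ}
(1-o(1))\,q^2\omega^2N^d\le P_s\le C\omega^2N^d .
\end{equation}
By (\ref{qlow}), the non-increasing sequence $Q_s$ varies by a factor at most $CL^4$ over this range. Telescoping, we get $\prod_{s\in\Ical}(Q_{s-M}/Q_{s+M})\le(CL^4)^{2M}$, and each factor is at least $1$. Thus for any fixed $\eta_1\in(0,1)$, all but $O(\log L)$ values of $s\in\Ical$ satisfy
\begin{equation}
\label{good}
Q_{s-M}\le(1+\eta_1)Q_{s+M}.
\end{equation}

Fix such an $s$, and define the quadratic form
\[
\Phi(f)=\sum_{i,i'}\iint f_i(z)f_{i'}(z')\,2^{-sd}\underline K_{ii'}\big(2^{-s}(z-z')\big)\,dz\,dz' .
\]
By the definition of $\underline K$, the sum in (\ref{scale}) is at least $\Phi(f^{s-M})$. Young's inequality gives $|\Phi(f)-\Phi(f')|\le C\|f-f'\|(\|f\|+\|f'\|)$, with $C$ independent of $\eta_1$. So by (\ref{orth}) and (\ref{good}),
\[
\Eb\big|\Phi(f^{s-M})-\Phi(f^{s+M})\big|\le C\sqrt{\eta_1}\,Q_{s+M}\le(\eta/3)P_{s+M},
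\]
provided $\eta_1$ was chosen small enough.

In $\Phi(f^{s+M})$, keep only those $z$ at distance at least $2^{s+1}$ from the boundary of their dyadic cube of side $2^{s+M}$. They fill a fraction $(1-2^{2-M})^d$ of each cube, and for them $f^{s+M}(z')=f^{s+M}(z)$ wherever the kernel is non-zero. By (\ref{M}), $\Eb\Phi(f^{s+M})\ge(a-\eta/3)P_{s+M}$. Hence the left side of (\ref{scale}) is at least $(a-2\eta/3)P_{s+M}$, and (\ref{PQ}) completes the proof. \qed

\subsection{Dipolar and random couplings}

\begin{Proposition}
\label{P-count}
Consider couplings (\ref{J}), and fix $0<\lambda<(1-t)\kappa$. For sufficiently small $\delta$, (\ref{qlow}) implies $\Psi\ge\lambda Lq^2$.
\end{Proposition}
{\bf Proof.}
Write $J_{xy}=u_{xy}j_{xy}|x-y|^{-d}$. Fix a small $\eta>0$ and put
\[
\chi(v)=(\min(v,1/\eta)-\eta)^+,\qquad\bar\chi(w)=\Eb\chi(wu).
\]
The function $\bar\chi$ is continuous. As $\eta\downarrow0$ it increases to $\Eb(wu)^+$, uniformly on bounded sets. For an $s$-pair with $s\in\Ical$ we have $\omega|x-y|^d\ge L^{10}\ge1/\eta$ and $4\gamma|x-y|^d\le2^{d+2}/L\le\eta$. Therefore
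\begin{equation}
\label{chi}
\psi(b_{xy})\ge|x-y|^{-d}\chi(\sigma_x\sigma_yj_{xy}u_{xy}).
\end{equation}

We first show that $\chi(\sigma_x\sigma_yj_{xy}u_{xy})$ can be replaced by $\bar\chi(\sigma_x\sigma_yj_{xy})$. Fix $s\in\Ical$. The two sites of an $s$-pair lie in equal or touching dyadic cubes $D,D'$ of side $2^{s+1}$, and there are at most $CN^d2^{-sd}$ choices of $\{D,D'\}$. Fix one, and let $\Lambda'=\Lambda\cap(D\cup D')$, so that $|\Lambda'|\le C/\delta$. For a non-random set $F\subset\Lambda'$ and non-random signs $\tau\in\{-1,1\}^F$, put
\[
X(F,\tau)=\sum\frac{2^{sd}}{|x-y|^d}\big(\chi(\tau_x\tau_yj_{xy}u_{xy})-\bar\chi(\tau_x\tau_yj_{xy})\big),
\]
where the sum is over unordered $s$-pairs in $F$ with one site in $D$ and the other in $D'$.

If $|F|=l$, this is a sum of at most $l^2/2$ independent centered variables, each confined to an interval of length $1/\eta$. Hoeffding's inequality gives $\Pb(\eta|X(F,\tau)|>hl^{3/2})\le2e^{-lh^2}$. There are at most $(2|\Lambda'|)^l$ choices of $(F,\tau)$ with $|F|=l$. So $Y=\max_{F\ne\emptyset,\,\tau}\eta|X(F,\tau)|/|F|^{3/2}$ satisfies
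\[
\Pb(Y>h)\le2\sum_{l\ge1}\big(2|\Lambda'|e^{-h^2}\big)^l,
\]
which implies $\Eb Y^4\le CL^2$. By H\"older's inequality and (\ref{mom}),
\[
\Eb|X(S\cap\Lambda',\sigma)|\le\eta^{-1}(\Eb Y^4)^{1/4}(\Eb|S\cap\Lambda'|^2)^{3/4}\le CL^{1/2}(\omega2^{sd})^{3/2}.
\]
Multiply by $2^{-sd}$ and sum over $\{D,D'\}$. The expected error made by the replacement, summed over all $s$-pairs in $S$, is at most
\begin{equation}
\label{err}
C\omega^2N^dL^{1/2}(\omega2^{sd})^{-1/2}\le C\omega^2N^dL^{-9/2}=o(q^2\omega^2N^d).
\end{equation}

Next, partition $\Mcal$ into finitely many cells, so small that $\bar\chi(\pm j(\theta,m,m'))$ changes by at most $\eta$ when $m$ and $m'$ move within their cells. Let the type of $x$ consist of $\sigma_x$ and the cell containing $m_x$. For a type $i$, let $\sigma^i$ be its sign and choose a point $m^i$ in its cell. Define
\[
K_{ii'}(z)=\frac{\ind(1\le|z|<2)}{|z|^d}\Big(\bar\chi\big(\sigma^i\sigma^{i'}j(z/|z|,m^i,m^{i'})\big)-\eta\Big)^+ .
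\]
For every $s$-pair,
\[
|x-y|^{-d}\bar\chi(\sigma_x\sigma_yj_{xy})\ge2^{-sd}K_{i(x)i(y)}(2^{-s}(x-y)).
\]
By (\ref{kappa}), $\int K_{ii'}\ge d\kappa\log2-\eta'$, where $\eta'\to0$ as $\eta\to0$. Now (\ref{chi}), (\ref{err}) and Lemma \ref{L-scale} show that all but $O(\log L)$ values of $s\in\Ical$ contribute at least $(d\kappa\log2-\eta'-2\eta)q^2$ to $\Psi$. The other terms of $\Psi$ are non-negative. The result follows from the value of $|\Ical|$, on taking $\eta$ small. \qed

\subsection{Oscillating couplings}

Fix a smooth function $w$, not identically zero, which is supported in $(1,2)$ and satisfies $0\le w\le2^{-d}$.

\begin{Lemma}
\label{L-osc}
Let $d\ge2$ and $k>0$. For all $r\ge1$, $F\subset\Lambda$ and $\tau\in\{-1,1\}^F$,
\[
\Big|\sum_{x,y\in F}\tau_x\tau_y\cos(k|x-y|)\,w(|x-y|/r)\Big|\le Cr^{(d+1)/2}|F| .
\]
\end{Lemma}
{\bf Proof.}
Let $f(z)=e^{ik|z|}w(|z|/r)$. Then $(1-\Delta)^df(z)=e^{ik|z|}w_r(|z|/r)$, where $w_r$ is supported in $(1,2)$ and each of its derivatives is bounded uniformly in $r\ge1$. Hence
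\[
(1+|\xi|^2)^d\hat f(\xi)=\int_0^\infty\int_{\Sph}e^{ih(k-\theta\cdot\xi)}w_r(h/r)h^{d-1}\,d\theta\,dh .
\]
If $|\xi|<k/2$, integrating by parts $d$ times in $h$ shows that this is $O(1)$. If $|\xi|\ge k/2$, we use the classical bound $|\int_{\Sph}e^{-i\theta\cdot z}d\theta|\le C|z|^{-(d-1)/2}$ \cite[Chapter VIII]{St93}, and get $O(r^{(d+1)/2})$. By Fourier inversion, the sum in the lemma is at most
\[
Cr^{(d+1)/2}\int(1+|\xi|^2)^{-d}\Big|\sum_{x\in F}\tau_xe^{ix\cdot\xi}\Big|^2d\xi=Cr^{(d+1)/2}\sum_{x,y\in F}\tau_x\tau_y\Gamma(x-y),
\]
where $\Gamma$ is the Fourier transform of $(1+|\xi|^2)^{-d}$. This function is bounded and rapidly decreasing, and the points of $F$ are at mutual distance at least $1$. So the last sum is $O(|F|)$. \qed

\begin{Proposition}
\label{P-count2}
Consider the couplings of Theorem \ref{th2}, and take $t=1/10$. There is $\lambda>0$, depending only on $d$, such that for sufficiently small $\delta$, (\ref{qlow}) implies $\Psi\ge\lambda Lq^2$.
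\end{Proposition}
{\bf Proof.}
Take $s\in\Ical$ with $r:=2^s\ge\delta^{-1/(2d)}$. There are $(\frac12+o(1))L/(d\log2)$ such $s$. For an $s$-pair put $v=\sigma_x\sigma_y\cos(k|x-y|)$. As in the previous proof, $|x-y|^d\psi(b_{xy})\ge v^+-\frac18$. Since $v^+\ge(v+v^2)/2$ and $\psi\ge0$, we get
\[
\psi(b_{xy})\ge r^{-d}w(|x-y|/r)\Big(\frac18+\frac12\sigma_x\sigma_y\cos(k|x-y|)+\frac14\cos(2k|x-y|)\Big).
\]
Sum over $s$-pairs in $S$ and take expectations. By Lemma \ref{L-osc}, the two oscillating terms contribute $O(r^{-(d-1)/2}q\omega N^d)$. This is $o(q^2\omega^2N^d)$, because $r^{-(d-1)/2}\le r^{-d/4}\le\delta^{1/8}$ while $q\omega\ge\delta^{1/10}/(3L^2)$. To the remaining term apply Lemma \ref{L-scale}, with one type and $K(z)=w(|z|)/8$. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}
\label{sec-proof}

Let $t$ and $\lambda$ be as in Proposition \ref{P-count} or Proposition \ref{P-count2}, and put $F(L)=L\,G(e^{-L})$. We claim that
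\begin{equation}
\label{rec}
F(L)+\lambda F(L)^2\le t^{-1}F(tL)+o(1)\qquad\mbox{as }L\to\infty .
\end{equation}
Take any $\delta$-system and any non-empty open interval $I\subset(0,\delta)$, and write $\bar g=\nu(I)/|I|\le C$. If $\bar g\le2L^{-2}$, then $L\bar g+\lambda(L\bar g)^2=o(1)$. Otherwise Lemma \ref{L-rigid}(a) gives $q\ge\bar g-C\zeta\ge L^{-2}$. Proposition \ref{P-main} and the lower bound on $\Psi$ then give
\[
\bar g+\lambda L\bar g^2\le G(\delta^t)+C\zeta L .
\]
Multiplying by $L$ and taking the supremum over systems and intervals proves (\ref{rec}).

Choose $L_0$ so that the error term in (\ref{rec}) is at most $1$ for $L\ge L_0$. Since $F(L)\le CL$, we can choose $A_0\ge\sup_{L\le L_0}F(L)$ with $\lambda A_0^2\ge A_0/t+1$. Induction on $n$, using (\ref{rec}), shows that $F\le A_0$ on $[0,L_0t^{-n}]$. So $A=\limsup_{L\to\infty}F(L)$ is finite. Now (\ref{rec}) gives $A+\lambda A^2\le A/t$, and hence
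\[
A\le\frac{1-t}{t\lambda}.
\]
With Proposition \ref{P-count2}, this proves Theorem \ref{th2}. For Theorem \ref{th1}, let $\lambda\uparrow(1-t)\kappa$ to get $A\le1/(t\kappa)$, and then let $t\uparrow1$. \qed

\section{Proof of Proposition \ref{P-lower}}
\label{sec-lower}

In this section $T=0$ and all constants are absolute. The idea is to make a site rigid by strengthening the nearby fields, and to show that distant spins rarely interfere.

The kernel $(3z_3^2-|z|^2)/|z|^5$ is smooth away from $0$, homogeneous of degree $-3$, and has mean zero on spheres. So convolution with its restriction to $|z|\ge1$ is bounded on $L^2(\R^3)$ \cite[Chapter II]{St70}. Averaging over unit cubes changes the kernel by $O((1+|z|)^{-4})$, which is summable. Hence the matrix $J$ is bounded on $\ell^2(\Z^3)$, and $\sum_xV_x^2\le CN^3$ for every $\sigma$. By Markov's inequality there is $C_1$ such that at least half of the sites satisfy $\Pb(|V_x|\le C_1)\ge1/2$. Fix such a site $x$.

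Let $\phi=(\varphi_y)_{y\ne x}$. For $s=\pm1$, let $H^s_\phi(\tau)$ be the energy of the configuration equal to $s$ at $x$ and to $\tau$ elsewhere, without the term containing $\varphi_x$. Let $\tau^s(\phi)$ be its a.s.\ unique minimizer. The ground state is $(s,\tau^s)$ for one of the two values of $s$. So we can fix $s$ with $\Pb(|V_x(\tau^s)|\le C_1)\ge1/4$. For a non-random vector $v$ put
\[
\Delta(v)=\max_\tau\big(H^s_{\phi+v}(\tau^s(\phi))-H^s_{\phi+v}(\tau)\big).
\]
This is convex in $v$, and the optimality of $\tau^s(\phi)$ gives
\[
0\le\Delta(v)\le\tfrac12\langle v,\tau^s(\phi+v)-\tau^s(\phi)\rangle .
\]
The relative entropy between the laws of $\phi+v$ and $\phi$ is at most $\|v\|_2^2/(2W^2)$. By Pinsker's inequality their total variation distance is at most $\|v\|_2$. Therefore
\begin{equation}
\label{breg}
\Eb\Delta(v)\le\|v\|_1\|v\|_2 .
\end{equation}

For $R\ge1$, take $v_y=-sJ_{xy}\ind(|x-y|>R)$. Write $v=\sum_{i\ge0}v^i$, where $v^i$ is the restriction of $v$ to $2^iR<|x-y|\le2^{i+1}R$. Then $\|v^i\|_1\le C$ and $\|v^i\|_2\le C(2^iR)^{-3/2}$. By convexity and (\ref{breg}),
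\[
\Eb\Delta(v)\le\sum_{i\ge0}2^{-i-1}\Eb\Delta(2^{i+1}v^i)\le CR^{-3/2}.
\]
So with $R=C_2/\eps$ and $C_2$ large, the set
\[
\Omega=\{\phi:\ |V_x(\tau^s)|\le C_1,\ \Delta(v)\le\eps/2\}
\]
has probability at least $1/8$.

Define a map $\Theta$ by adding $\tau^s_y(\phi)|J_{xy}|$ to $\varphi_y$ whenever $0<|x-y|\le R$. This preserves the unique minimizer $\tau^s$, so $\Theta$ is injective. It is piecewise a translation, and it multiplies the density of $\phi$ by at least $\exp(-CW^{-1}\log(2R))$. Hence $\Pb(\Theta\Omega)\ge c\eps^{C/W}$.

Let $\phi\in\Omega$ and $\tau^s=\tau^s(\phi)$. Reversing the spin at $x$ adds $-sJ_{xy}$ to the field at $y$. Thus $H^{-s}_{\Theta\phi}=H^s_{\phi+v+v'}$, where
\[
v'_y=(\tau^s_y|J_{xy}|-sJ_{xy})\ind(|x-y|\le R).
\]
Since $\tau_y^sv'_y\ge0$, adding $v'$ lowers the energy of $\tau^s$ at least as much as that of any other configuration. So $\tau^s$ minimizes $H^{-s}_{\Theta\phi}$ to within $\Delta(v)\le\eps/2$, and it minimizes $H^s_{\Theta\phi}$ exactly.

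It follows that if the fields off $x$ are $\Theta\phi$ and
\[
\eps/2<s(\varphi_x+V_x(\tau^s))<\eps ,
\]
then $(s,\tau^s)$ is the ground state and $0<a_x<\eps$. The field $\varphi_x$ is independent of the others, and $|V_x(\tau^s)|\le C_1$. So the displayed event has conditional probability at least $c\eps/W$. Summing over the sites $x$ selected above proves the proposition. \qed

\section{Final remarks}

\subsection{The assumptions}

Theorem \ref{th1} is insensitive to the interaction at short distances. Suppose each $J_{xy}$ is replaced by a function of $u_{xy}$ which differs from (\ref{J}) by at most $B(1+|u_{xy}|)|x-y|^{-d-\alpha}$. Then (\ref{Jsum}) still holds. Since $\psi$ is $1$-Lipschitz, (\ref{dens}) shows that our lower bound on $\Psi$ changes by $O(\omega^{\alpha/d})$, which is negligible. So one may add exchange couplings of finite range, or use the regularized kernel $u_{xy}/(|x-y|^3+r_0^3)$ of \cite{CGBS}.

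The slow decay is essential. If $\sum_y|J_{xy}|$ is bounded, the argument of section \ref{sec-lower} applies with $R=\infty$ and $v=0$. For the fields considered there it gives $\nu([0,\eps])\ge c\eps$, so there is no gap.

We used (\ref{rho}) in order to move a field through a short interval at little cost in probability. The proof does not cover uniformly distributed fields, whose density has jumps, or models with no random field.

\subsection{Comparison with the self-consistent theory}

With $L=\log(1/\eps)$, the heuristic of section \ref{sec-heur} is the differential equation $dg/dL=-\kappa g^2$. Propositions \ref{P-main} and \ref{P-count} together give a finite-difference form of the inequality $dg/dL\le-\kappa g^2$. The disjointness of the events $\{U_x=\{y\}\}$ does the work of independence, and Lemma \ref{L-scale} rules out harmless arrangements of the soft spins.

A site can also lose its rigidity because a cluster of several spins becomes unstable. Our argument discards this possibility, as does the heuristic. Such clusters may well make the true constant smaller than $1/\kappa$. Whether $g(\eps)$ is bounded below by a multiple of $1/\log(1/\eps)$ remains open.

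\end{document}
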